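# A short proof of near optimal spectral gaps for line bundles on hyperbolic three-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magee, Roig-Sanchis and Thomas proved that every closed hyperbolic three-manifold has finite covers carrying flat two-torsion line bundles whose smallest Laplace eigenvalue tends to 1. We give a short proof by a single explicit construction: embed a finite-index subgroup of the fundamental group in a right-angled Coxeter group, reduce modulo a power of 3, and put random signs on the images of the reflections. Given the embedding, the proof needs only basic Coxeter combinatorics, one moment computation, Cauchy–Schwarz and the mean value property. It also gives a rate of convergence.

## 1. Introduction

For a flat Hermitian line bundle $\mathcal L$ on a closed hyperbolic three-manifold, let $\lambda_1(\mathcal L)\ge 0$ be the smallest eigenvalue of the Laplacian on its sections. The bottom of the spectrum of $\mathbb H^3$ is $1$.

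**Theorem 1.** *Let $M_0$ be any closed hyperbolic three-manifold. There are connected finite covers $M_\ell\to M_0$ with volumes $V_\ell\to\infty$, and flat Hermitian line bundles $\mathcal L_\ell\to M_\ell$ with $\mathcal L_\ell\otimes\mathcal L_\ell$ trivial, such that $\lambda_1(\mathcal L_\ell)\to1$. More precisely, there is $C=C(M_0)$ such that, for all large $\ell$,*
$$
1-C\Big(\frac{\log\log V_\ell}{\log V_\ell}\Big)^2\ \le\ \lambda_1(\mathcal L_\ell)\ \le\ 1+\frac{C}{(\log V_\ell)^2}.
$$

### Previous work

Magee and Thomas [MT] obtained near optimal gaps for flat unitary bundles of growing rank. They used representations that converge strongly to the regular representation. Gao, Kunnawalkam Elayavalli, Manzoor and Patchell [GKMP] showed that such representations can be chosen with finite image.

Theorem 1, without the rate, is the main theorem of Magee, Roig-Sanchis and Thomas [MRT]. Theirs is the only earlier proof I know. It starts from the virtual embedding theorem stated below, and then uses:

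1. strong convergence of random signed permutations, proved by the polynomial method [CGTV] and the word-measure expansion of Magee and Puder;
2. the amalgamation lemma of [GKMP], which rests on the gauge-invariant uniqueness theorem for Toeplitz–Pimsner algebras;
3. an induction on the defining graph of a right-angled group, using subgroup separability and exactness of $C^*$-algebras;
4. a theorem of [MT] transferring strong convergence to the Laplacian.

### What is new

The proof below uses none of these four steps. It rests on a Haagerup-type inequality for an explicit random representation of a right-angled Coxeter group (Proposition 3). We prove this inequality directly, with no induction and no separate treatment of free groups. The inequality, the resulting proof and the rate in Theorem 1 are the contributions of this paper.

Theorem 1 is proved in Sections 2–4. Section 5 shows that the same inequality also recovers the strong convergence theorem of [MRT].

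### The group-theoretic input

We share one deep input with [MRT]. It is a purely group-theoretic statement.

**Virtual embedding theorem.** *The fundamental group of a closed hyperbolic three-manifold has a finite-index subgroup that embeds in a finitely generated right-angled Coxeter group.*

The virtual embedding in a right-angled Artin group is due to Agol [A], building on [KM, BW, HW]. Right-angled Artin groups embed in right-angled Coxeter groups by [DJ]. The theorem is needed only to allow an arbitrary $M_0$. For a manifold covering the reflection orbifold of the right-angled dodecahedron, for example, the embedding is given.

### Sources of ideas

Random signings of a fixed graph were studied by Bilu and Linial [BL]. Near optimal bounds for signings of locally tree-like graphs were proved by the moment method in [MOP, OW]. Our Cauchy–Schwarz step adapts the centroid proof of Haagerup's inequality [H], as developed by Chatterji and Ruane [CR] and Sapir [S]. Here the centroid is chosen using the set of signs that have so far occurred an odd number of times in a moment expansion. Combining Haagerup's inequality with high powers, as in Section 5, is a device used by Louder and Magee [LM].

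## 2. Right-angled Coxeter groups

Let $W$ be a right-angled Coxeter group with standard generating set $S$, and put $d=\#S$. The defining relations say that each generator is an involution and that certain pairs of generators commute. Write $|w|$ for word length and $B_\ell=\{w\in W:|w|\le\ell\}$. We use three textbook facts; see [BB, Chapters 1 and 4] and [D, Chapter 4].

**(F1)** For a reduced word $w=s_1\cdots s_n$, the *inversion set*
$$I(w)=\{s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1:1\le i\le n\}$$
depends only on $w$ and has exactly $|w|$ elements. With $\triangle$ denoting symmetric difference,
$$I(uv)=I(u)\,\triangle\,uI(v)u^{-1}\qquad(u,v\in W).\tag{1}$$
Note that $I(w)\subset B_{2\ell}$ when $w\in B_\ell$.

**(F2)** If $s,s'\in S$ satisfy $|ws|<|w|$ and $|ws'|<|w|$, then they generate a finite group. Since $W$ is right-angled, they commute.

**(F3)** The Tits representation $W\to \mathrm{GL}_d(\mathbb Z)$ is faithful. In it, $s$ sends $e_s$ to $-e_s$. For $s'\ne s$, it fixes $e_{s'}$ if $s$ and $s'$ commute, and sends $e_{s'}$ to $e_{s'}+2e_s$ otherwise.

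Label the edge $\{w,ws\}$ of the Cayley graph by the reflection $wsw^{-1}$. By (1), crossing an edge adds its label to the inversion set or removes it. Let
$$D(u)=\{usu^{-1}:s\in S,\ |us|<|u|\}\subset I(u)$$
be the set of labels of the edges leading down from $u$.

**Lemma 2.** *For every finite set $J\subset W$, at most $(\#J+1)^d$ elements $u\in W$ satisfy $D(u)\subset J$.*

*Proof.* We have $\#D(u)\le d$, and $J$ has at most $(\#J+1)^d$ subsets of size at most $d$. So it suffices to show that $D(u)$ determines $u$.

Suppose $D(u)=D(u')$ with $u\ne u'$. Among the geodesics from $u$ to $u'$, choose one minimizing the sum of the word lengths of its vertices. By (1), its labels form the set $uI(u^{-1}u')u^{-1}=I(u)\triangle I(u')$. This set is disjoint from $D(u)=D(u')\subset I(u)\cap I(u')$. Hence word length increases at the first step and decreases at the last.

The geodesic therefore has consecutive vertices $ws,w,ws'$ with $s\ne s'$ and $|ws|=|ws'|=|w|-1$. By (F2), $s$ and $s'$ commute, so $wss'$ is adjacent to both $ws$ and $ws'$. By (1),
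$$I(wss')=I(w)\setminus\{wsw^{-1},ws'w^{-1}\},$$
so $|wss'|=|w|-2$. Replacing $w$ by $wss'$ contradicts minimality. ∎

## 3. Random signs on reflections

Fix $\ell\ge1$ and a finite quotient $W\to G$, written $w\mapsto\bar w$, that is injective on $B_{2\ell}$. Let $(\varepsilon(g))_{g\in G}$ be independent uniform signs. For $w\in W$, let $\rho(w)$ be the $G\times G$ signed permutation matrix whose nonzero entries are
$$\rho(w)_{g,\,g\bar w}=\prod_{r\in I(w)}\varepsilon(g\bar rg^{-1})\qquad(g\in G).$$
By (1), $\rho$ is a representation of $W$. For finitely supported $a:W\to\mathbb C$, put $\rho(a)=\sum_wa(w)\rho(w)$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the $\ell^2$ norm.

**Proposition 3.** *If $a$ is supported in $B_\ell$, then for every integer $k\ge1$,*
$$\mathbb E\,\|\rho(a)\|^{2k}\le \#G\cdot(k\ell+1)^{3dk}\,\|a\|_2^{2k}.$$

To compute moments, we track which signs have occurred an odd number of times. A *state* is a pair $(A,g)$ with $A\subset G$ and $g\in G$. Think of $A$ as a set of lit lamps. Adding subsets modulo 2, define
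$$(A,g)\,w=\Big(A+\sum_{r\in I(w)}\{g\bar rg^{-1}\},\ g\bar w\Big).$$
By (1), this is a right action of $W$ on the set $X$ of states. An element $w\in B_\ell$ switches $|w|$ distinct lamps, because the quotient map is injective on $I(w)$.

Put $o_g=(\emptyset,g)$. A product of the random signs has mean 1 if every sign occurs an even number of times, and mean 0 otherwise. Thus
$$\mathbb E\,\rho(w)_{g,g}=\mathbf 1[o_gw=o_g]\qquad(w\in W).\tag{2}$$

For a state $x=(A,g)$, let
$$J(x)=\{r\in B_{2\ell}:g\bar rg^{-1}\in A\}.$$
Injectivity on $B_{2\ell}$ gives $\#J(x)\le\#A$.

The next lemma is the key step. Together with Lemma 2, it says that each move $x\to xw$ passes through an intermediate state for which there are few choices, as seen from either end.

**Lemma 4.** *For every $x\in X$ and $w\in B_\ell$, there is a factorization $w=uv^{-1}$ with*
$$D(u)\subset J(x)\cap I(w),\qquad D(v)\subset J(xw).$$

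*Proof.* Choose a shortest $u\in W$ satisfying
$$J(x)\cap I(w)\subset I(u)\subset I(w).$$
One exists, since $w$ satisfies these inclusions. If some $r=usu^{-1}\in D(u)$ were outside $J(x)$, then $us$ would be a shorter choice, because $I(us)=I(u)\setminus\{r\}$. This proves the first assertion.

Put $v=w^{-1}u$ and write $x=(A,g)$. By (1),
$$wI(v)w^{-1}=I(w)\setminus I(u)\subset I(w)\setminus J(x).$$
In particular $|v|\le\ell$, so $I(v)\subset B_{2\ell}$.

Let $r\in I(v)$. Since $wrw^{-1}\in I(w)\setminus J(x)$, the lamp $(g\bar w)\bar r(g\bar w)^{-1}$ is off in $x$ and is switched by $w$. It is therefore lit in $xw$, which means that $r\in J(xw)$. Hence $D(v)\subset I(v)\subset J(xw)$. ∎

*Proof of Proposition 3.* Let $Y=\{(A,g)\in X:\#A\le k\ell\}$, and define a $Y\times Y$ matrix by
$$K_{x,y}=\sum_{w:\,xw=y}a(w).$$
Expanding the product and using (2) gives
$$\mathbb E\big[(\rho(a)\rho(a)^*)^k\big]_{g,g}=\sum a(w_1)\overline{a(w_2)}\cdots a(w_{2k-1})\overline{a(w_{2k})},$$
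where the sum is over $w_1,\dots,w_{2k}\in B_\ell$ with $o_gw_1w_2^{-1}\cdots w_{2k-1}w_{2k}^{-1}=o_g$.

Such a walk starts and ends with no lamps lit, and each of its $2k$ steps switches at most $\ell$ lamps. So it stays in $Y$, and the sum equals $[(KK^*)^k]_{o_g,o_g}$. Therefore
$$\mathbb E\,\|\rho(a)\|^{2k}\le\mathbb E\operatorname{Tr}\big[(\rho(a)\rho(a)^*)^k\big]\le\#G\cdot\|K\|^{2k}.$$
It remains to prove $\|K\|\le m^{3/2}\|a\|_2$, where $m=(k\ell+1)^d$.

Let $\phi,\psi\in\ell^2(X)$ be unit vectors supported in $Y$. For $z\in X$ and $u,v\in W$, set
$$
\begin{aligned}
P(z,u)&=|\phi(zu^{-1})|\ \mathbf 1[D(u)\subset J(zu^{-1})],\\
Q(u,v)&=|a(uv^{-1})|\ \mathbf 1[D(u)\subset I(uv^{-1})],\\
P'(z,v)&=|\psi(zv^{-1})|\ \mathbf 1[D(v)\subset J(zv^{-1})].
\end{aligned}
$$
Substituting $x=zu^{-1}$ and applying Lemma 2, we get
$$\|P\|_2^2=\sum_{x\in Y}|\phi(x)|^2\,\#\{u:D(u)\subset J(x)\}\le m.$$
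In the same way $\|P'\|_2^2\le m$. Substituting $w=uv^{-1}$ and using $\#I(w)\le\ell$ gives $\|Q\|_2^2\le m\|a\|_2^2$.

For each pair $(x,w)\in X\times B_\ell$, choose $u,v$ by Lemma 4 and put $z=xu=(xw)v$. The triple $(z,u,v)$ determines $(x,w)$, and
$$|\phi(x)a(w)\psi(xw)|=P(z,u)Q(u,v)P'(z,v).$$
Applying Cauchy–Schwarz first in $(u,v)$ and then in $z$, we obtain
$$
\Big|\sum_{x,y}\phi(x)K_{x,y}\psi(y)\Big|
\le\sum_{z,u,v}P(z,u)Q(u,v)P'(z,v)
\le\|P\|_2\|Q\|_2\|P'\|_2\le m^{3/2}\|a\|_2.\qquad∎
$$

**Choice of quotient.** Let $G_\ell$ be the image of $W$ in $\mathrm{GL}_d(\mathbb Z/27^\ell\mathbb Z)$ under the Tits representation. Each generator has operator norm at most 3 for the $\ell^1$ norm on $\mathbb R^d$. So the integer matrices of elements of $B_{2\ell}$ have entries of absolute value at most $9^\ell$. Since $2\cdot9^\ell<27^\ell$, (F3) shows that $B_{2\ell}$ injects into $G_\ell$. Also $\#G_\ell\le27^{\ell d^2}$.

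Let $\rho_\ell$ be the random representation associated with $G_\ell$. Proposition 3 with $k=\ell$ and Jensen's inequality give
$$\mathbb E\,\|\rho_\ell(a)\|^2\le C_d\,\ell^{6d}\,\|a\|_2^2\qquad\text{whenever }\operatorname{supp}a\subset B_\ell,\tag{3}$$
where $C_d=27^{d^2}8^d$.

## 4. Proof of Theorem 1

Choose a finite-index subgroup $\Gamma\le\pi_1(M_0)$ and an embedding of $\Gamma$ in a right-angled Coxeter group $W$. Fix a bounded measurable fundamental domain $\Omega\subset\mathbb H^3$ for $\Gamma$. Constants $C$ depend only on these choices and may change from line to line.

By the Švarc–Milnor lemma, word length in $\Gamma$ is bounded by an affine function of displacement in $\mathbb H^3$. Word length in $W$ is at most a constant times word length in $\Gamma$. Hence there is $c>0$ such that, for all large $\ell$ and with $R=c\ell$,
$$x,y\in\Omega,\quad\gamma\in\Gamma,\quad\operatorname{dist}(x,\gamma y)\le R\quad\Longrightarrow\quad\gamma\in B_\ell.\tag{4}$$
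We take $\ell$ large enough that also $R\ge2$.

**The covers and bundles.** Let $\Gamma_\ell=\ker(\Gamma\to G_\ell)$ and $M_\ell=\Gamma_\ell\backslash\mathbb H^3$. For $\eta\in\Gamma_\ell$ the matrix $\rho_\ell(\eta)$ is diagonal, so
$$\chi(\eta)=\rho_\ell(\eta)_{1,1}=\prod_{r\in I(\eta)}\varepsilon(\bar r)$$
is a character $\Gamma_\ell\to\{\pm1\}$. Let $\mathcal L_\ell$ be the associated flat Hermitian line bundle. Its sections are the functions $f:\mathbb H^3\to\mathbb C$ with $f(\eta x)=\chi(\eta)f(x)$ for all $\eta\in\Gamma_\ell$. Its square is trivial because $\chi^2=1$.

**Volume and upper bound.** Since $\Gamma_\ell\cap B_\ell=\{1\}$, (4) shows that a ball of radius $R/2$ centred in $\Omega$ embeds in $M_\ell$. On the other hand, $V_\ell\le27^{\ell d^2}\operatorname{vol}(\Omega)$. Therefore
$$\ell/C\le\log V_\ell\le C\ell.\tag{5}$$
The flat bundle is trivial over this ball. In terms of the radial coordinate $t$, the function $\sin(2\pi t/R)/\sinh t$ is a Dirichlet eigenfunction of the ball with eigenvalue $1+4\pi^2/R^2$. Extending it by zero gives a test section, so
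$$\lambda_1(\mathcal L_\ell)\le1+4\pi^2/R^2.\tag{6}$$

**Choice of signs.** For $x,y\in\Omega$, let $a_{x,y}$ be the indicator function of $\{\gamma\in\Gamma:\operatorname{dist}(x,\gamma y)\le R\}$. By (4), it is supported in $B_\ell$. Since the translates of $\Omega$ tile $\mathbb H^3$,
$$\int_\Omega\|a_{x,y}\|_2^2\,dy=\operatorname{vol}\operatorname{Ball}(x,R)\le Ce^{2R}.$$
By (3), the random variable
$$Z=\int_\Omega\int_\Omega\|\rho_\ell(a_{x,y})\|^2\,dx\,dy$$
has mean at most $C\ell^{6d}e^{2R}$. Fix a choice of signs for which
$$Z\le C\ell^{6d}e^{2R}.\tag{7}$$

**Lower bound.** If $\lambda_1(\mathcal L_\ell)\ge1$, there is nothing to prove. Otherwise write $\lambda_1(\mathcal L_\ell)=1-\sigma^2$ with $0<\sigma\le1$, and let $f\ne0$ be a corresponding eigensection. Let $\delta_1\in\ell^2(G_\ell)$ be the basis vector at the identity, and define $F:\mathbb H^3\to\ell^2(G_\ell)$ by
$$F(x)=\sum_{\gamma\in\Gamma/\Gamma_\ell}f(\gamma^{-1}x)\,\rho_\ell(\gamma)\delta_1.$$
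The summands do not depend on the coset representatives, because $\rho_\ell(\eta)\delta_1=\chi(\eta)\delta_1$ for $\eta\in\Gamma_\ell$. We have $F(\gamma x)=\rho_\ell(\gamma)F(x)$ for $\gamma\in\Gamma$, and $\Delta F=(1-\sigma^2)F$. The coordinate of $F$ at the identity is $f$, so $F\neq0$.

The average of $F$ over the sphere of radius $t$ about $x$ solves the radial eigenvalue equation and equals $F(x)$ at $t=0$. It is therefore $\frac{\sinh\sigma t}{\sigma\sinh t}F(x)$. Integrating over $0\le t\le R$ gives, for $x\in\Omega$,
$$hF(x)=\int_{\operatorname{Ball}(x,R)}F(y)\,dy=\int_\Omega\rho_\ell(a_{x,y})F(y)\,dy,
\qquad h=4\pi\int_0^R\frac{\sinh\sigma t}{\sigma}\,\sinh t\,dt.$$
Cauchy–Schwarz in $y$, followed by integration in $x$, gives $h^2\int_\Omega\|F\|_2^2\le Z\int_\Omega\|F\|_2^2$. Thus $h^2\le Z$.

For $t\ge1$ and $\alpha>0$ we have
$$\frac{\sinh\alpha t}{\alpha}\ge\int_{t-1}^t\cosh(\alpha t')\,dt'\ge\tfrac12e^{\alpha(t-1)}.$$
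Apply this with $\alpha=\sigma$ and $\alpha=1$ on the interval $[R-1,R]$. It gives
$$h\ge\pi e^{(1+\sigma)(R-2)}\ge\pi e^{-4}e^{(1+\sigma)R}.$$
Comparing with (7), we find $e^{2\sigma R}\le C\ell^{6d}$. Since $R=c\ell$, this gives $\sigma\le C(\log\ell)/\ell$, and so
$$\lambda_1(\mathcal L_\ell)\ge1-C\Big(\frac{\log\ell}{\ell}\Big)^2.$$
Together with (5) and (6), this proves Theorem 1. ∎

## 5. Strong convergence

This section is not needed for Theorem 1. It recovers the strong convergence theorem of [MRT] with an explicit random model.

**Theorem 5.** *Suppose a group $\Lambda$ has a finite-index subgroup $\Gamma$ that embeds in a finitely generated right-angled Coxeter group $W$. Then $\Lambda$ has representations $\pi_\ell$ by signed permutation matrices such that*
$$\|\pi_\ell(z)\|\to\|\mathrm{reg}(z)\|\qquad\text{for all }z\in\mathbb C[\Lambda],$$
*where $\mathrm{reg}$ is the regular representation of $\Lambda$.*

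This covers finitely generated right-angled Coxeter and Artin groups and closed hyperbolic three-manifold groups. By Wise's virtual embedding theorem [W], it also covers cusped finite-volume hyperbolic three-manifold groups.

*Proof.* Write $\Lambda=\bigsqcup_{i=1}^n\Gamma\tau_i$ with $\tau_1=1$. For $b\in\mathbb C[\Lambda]$, define $b_{ij}\in\mathbb C[\Gamma]$ by $b_{ij}(\gamma)=b(\tau_i^{-1}\gamma\tau_j)$. The map $b\mapsto(b_{ij})$ is a $*$-homomorphism into the $n\times n$ matrices over $\mathbb C[\Gamma]$. Put $\pi_\ell(b)=(\rho_\ell(b_{ij}))_{i,j}$. This is the representation induced from $\rho_\ell|_\Gamma$, and it sends group elements to signed permutation matrices. We show that it converges almost surely.

Fix $z\ne0$. Choose $L\ge1$ such that every $(z^*z)_{ij}$ is supported in $B_L$. Let $p=\lfloor\ell/L\rfloor$ and $b=(z^*z)^p$. Every $b_{ij}$ is supported in $B_\ell$, and $\|b_{ij}\|_2\le\|b\|_2\le\|\mathrm{reg}(z)\|^{2p}$. By (3),
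$$\mathbb E\,\|\pi_\ell(z)\|^{4p}=\mathbb E\,\|\pi_\ell(b)\|^2\le\sum_{i,j}\mathbb E\,\|\rho_\ell(b_{ij})\|^2\le n^2C_d\,\ell^{6d}\,\|\mathrm{reg}(z)\|^{4p}.$$
For $\theta>1$, the probability that $\|\pi_\ell(z)\|>\theta\|\mathrm{reg}(z)\|$ is therefore at most $n^2C_d\ell^{6d}\theta^{-4p}$. This is summable in $\ell$. By Borel–Cantelli, $\limsup\|\pi_\ell(z)\|\le\|\mathrm{reg}(z)\|$ almost surely. Almost surely this holds simultaneously for all $z$ with coefficients in $\mathbb Q+i\mathbb Q$, and hence for all $z$ by $\ell^1$ approximation.

For the reverse inequality, let $e$ be the vector $\delta_1$ in the first block. Then $\langle\pi_\ell(\gamma)e,e\rangle=0$ unless $\gamma\in\ker(\Gamma\to G_\ell)$. Each fixed $\gamma\neq1$ lies outside this kernel for large $\ell$. So every fixed $\xi\in\mathbb C[\Lambda]$ satisfies $\|\pi_\ell(\xi)e\|_2=\|\xi\|_2$ for large $\ell$. Applying this to $\xi\ne0$ and to $z\xi$ gives
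$$\liminf\|\pi_\ell(z)\|\ge\|z\xi\|_2/\|\xi\|_2.$$
The supremum of the right side over $\xi$ is $\|\mathrm{reg}(z)\|$. ∎

## References

- [A] I. Agol, *The virtual Haken conjecture* (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. 18 (2013).
- [BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
- [BL] Y. Bilu and N. Linial, *Lifts, discrepancy and nearly optimal spectral gap*, Combinatorica 26 (2006).
- [BW] N. Bergeron and D. Wise, *A boundary criterion for cubulation*, Amer. J. Math. 134 (2012).
- [CGTV] C.-F. Chen, J. Garza-Vargas, J. Tropp and R. van Handel, *A new approach to strong convergence*, arXiv:2405.16026.
- [CR] I. Chatterji and K. Ruane, *Some geometric groups with rapid decay*, Geom. Funct. Anal. 15 (2005).
- [D] M. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.
- [DJ] M. Davis and T. Januszkiewicz, *Right-angled Artin groups are commensurable with right-angled Coxeter groups*, J. Pure Appl. Algebra 153 (2000).
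- [GKMP] D. Gao, S. Kunnawalkam Elayavalli, A. Manzoor and G. Patchell, *A new source of purely finite matricial fields*, arXiv:2603.24502.
- [H] U. Haagerup, *An example of a non nuclear $C^*$-algebra which has the metric approximation property*, Invent. Math. 50 (1979).
- [HW] F. Haglund and D. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008).
- [KM] J. Kahn and V. Markovic, *Immersing almost geodesic surfaces in a closed hyperbolic three manifold*, Ann. of Math. 175 (2012).
- [LM] L. Louder and M. Magee, *Strongly convergent unitary representations of limit groups*, J. Funct. Anal. 288 (2025).
- [MOP] S. Mohanty, R. O'Donnell and P. Paredes, *Explicit near-Ramanujan graphs of every degree*, arXiv:1909.06988.
- [MRT] M. Magee, A. Roig-Sanchis and J. Thomas, *Near optimal spectral gaps for line bundles on hyperbolic three-manifolds*, arXiv preprint, August 2026.
- [MT] M. Magee and J. Thomas, *Strongly convergent unitary representations of right-angled Artin groups*, arXiv:2308.00863.
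- [OW] R. O'Donnell and X. Wu, *Explicit near-fully X-Ramanujan graphs*, arXiv:2009.02595.
- [S] M. Sapir, *The rapid decay property and centroids in groups*, arXiv:1405.0757.
- [W] D. Wise, *The Structure of Groups with a Quasiconvex Hierarchy*, Ann. of Math. Studies 209, Princeton University Press, 2021.
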